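\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\tT}{\mathcal T}
\newcommand{\tG}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfone}{\mathbf 1}
\newcommand{\MV}{\operatorname{MV}}

\begin{document}

\title{Supertropical Resultants of Several Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
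Izhakian and Rowen proved that two supertropical polynomials in one indeterminate have a common tangible root iff their resultant is ghost. We extend this to $k$ forms in $n+1$ indeterminates, using the maximal minors of a Macaulay matrix. If the degrees sum to $D$, the matrix can be taken in degree $D-k+1$ for $n=1$, and in degree $D-n-1$ for $k\ge n+2$. The first bound is always optimal, and the second is optimal whenever $k-n-1$ is at most the product of the $n-1$ largest degrees. For affine roots we obtain a Nullstellensatz of Koll\'ar type. These results improve the known bounds for tropical polynomials as well. We also prove the supertropical B\'ezout conjecture for roots with nonzero coordinates.
\end{abstract}

\maketitle

\section{Introduction and review}

The main theorem of Izhakian and Rowen \cite{IR} says that three conditions on a pair of supertropical polynomials in one indeterminate are equivalent: they have a common tangible root, they are not relatively prime, and their resultant is ghost. Here we study this equivalence for forms $f_1,\dots,f_k$ of degrees $d_1\ge\dots\ge d_k\ge1$ in $n+1$ indeterminates. The Sylvester matrix is replaced by the Macaulay matrix in some degree $N$, and the problem is to find the least degree $N^*$ that works for all systems of the given degrees. Throughout,
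\[
D=d_1+\dots+d_k,\qquad\text{and, for } k\ge n,\qquad W=d_1\cdots d_{n-1}.
\]

For tropical polynomials, that is, for tangible coefficients, this problem is known as the effective dual Nullstellensatz. Two polynomials in one indeterminate were treated by Tabera \cite{T}, and any number of them by Grigoriev \cite{G}, in degree $4D$. For roots with nonzero coordinates, Grigoriev and Podolskii \cite{GP} obtained the degree $(n+2)D$. They gave the lower bound $(d-1)(n-1)$ for $n+1$ polynomials of degree at most $d$, and asked for the gap to be closed. The best upper bounds that we know are those of Akian, B\'ereau, and Gaubert \cite{ABG}, namely $D$ in general and $D-n$ when all the coefficients are nonzero. For affine roots, whose coordinates may be zero, the bound in \cite{GP} is $\operatorname{poly}(n,k,d)\,(4d)^{\min(n,k)}$, where $d=d_1$.

We show that $N^*=D-k+1$ when $n=1$ or $k=n+1$, and that
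\[
D-n-\Big\lceil\frac{k-n-1}{W}\Big\rceil\ \le\ N^*\ \le\ D-n-1\qquad\text{for }k\ge n+2
\]
(Theorem~\ref{thm:main}). Thus the degree $D-n$ is never optimal for more than $n+1$ forms, and $N^*$ is determined exactly for $k\le n+1+W$; for equal degrees, this range is $k\le n+1+d^{n-1}$. The degree $D-n-1$ is needed for suitable tropical polynomials too (Corollary~\ref{cor:tangible}). For affine roots we lower the bound of \cite{GP} to $\sum_{s=1}^k d^{\min(s,n)}$, whereas $d^{\min(k,n)}$ is necessary (Theorem~\ref{thm:affine}). Finally, we prove the B\'ezout conjecture of \cite[\S6.2]{IR} for roots with nonzero coordinates (Theorem~\ref{thm:bezout}). We have not determined $N^*$ in general for $n\ge2$ and $k>n+1+W$; see Conjecture~\ref{conj}.

In several indeterminates we start from the method of \cite{ABG}, which compares a null vector with the concave hull of the coefficients of $f_1\cdots f_k$, and goes back to a construction of Canny and Emiris \cite{CE}. That method shifts the lattice generically. We work instead with an unshifted lattice, and break the resulting ties by a sweep in the manner of Wegner \cite{We}.

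\subsection{Forms and their roots}

We work over the standard supertropical semifield $F$. In logarithmic notation, it consists of the \textbf{tangible} elements $\tT=\R$, a second copy $\tG=\R^\nu$ of \textbf{ghost} elements, and the zero element $-\infty$, which also counts as a ghost. The underlying element of $\R\cup\{-\infty\}$ is called the \textbf{$\nu$-value}. The $\nu$-value of a product is the sum of the $\nu$-values, and a product is tangible iff all its factors are. The $\nu$-value of a sum is the maximal $\nu$-value, and a sum is tangible iff this maximum is attained by just one summand, which is tangible. The \textbf{determinant} of a square matrix over $F$ is its permanent. Other semifields are discussed in Remark~\ref{rem:groups}.

Operations on polynomials and matrices are supertropical, but all formulas involving exponents, coordinates, and $\nu$-values use ordinary arithmetic. We write $\bfe_0,\dots,\bfe_n$ for the unit vectors, $\bfone$ for their sum, $|a|$ for the sum of the entries of $a$, and $P_N=\{p\in\N^{n+1}:|p|=N\}$.

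Let $f_i=\sum_{a\in P_{d_i}}\alpha_{i,a}\la^a$ be nonzero forms in $F[\la_0,\dots,\la_n]$, where $n\ge1$, and let $c_{i,a}$ be the $\nu$-value of $\alpha_{i,a}$. For $x\in(\R\cup\{-\infty\})^{n+1}$ put
\[
v_i(x)=\max_a\,(c_{i,a}+a\cdot x).
\]
A term is \textbf{dominant} at $x$ if it attains this maximum, and \textbf{strictly dominant} if it is the only such term and is finite at $x$. The point $x$, assumed not identically $-\infty$, is a (projective) \textbf{tangible root} of $f_i$ if $f_i(x)$ is ghost, i.e., if no tangible term is strictly dominant. We simply say ``root.'' The roots of a form make up a closed set.

Let $U_i(a)\subseteq\R^{n+1}$ be the open convex set on which the term with exponent $a$ is strictly dominant. We call $a$ \textbf{active} for $f_i$ if $\alpha_{i,a}$ is tangible and $U_i(a)\ne\emptyset$. When all the $c_{i,a}$ are finite, $h_i$ denotes the least concave function on the simplex $\Delta_i=\operatorname{conv}P_{d_i}$ satisfying $h_i(a)\ge c_{i,a}$ for all $a\in P_{d_i}$. Equality holds when $a$ is active.

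\section{The resultant matrix of several polynomials}

\begin{definition}
The \textbf{resultant matrix} $\Re_N=\Re_N(f_1,\dots,f_k)$ has its columns indexed by $P_N$, and its rows are the coefficient vectors of the forms $\la^\beta f_i$ of degree $N$. A \textbf{maximal minor} is the determinant of a square submatrix using all the columns. A \textbf{null vector} is a vector $y\in(\tT\cup\{-\infty\})^{P_N}$, not identically $-\infty$, such that all entries of $\Re_Ny$ are ghost.
\end{definition}

For $n=1$, $k=2$, and $N=d_1+d_2-1$, this is the Sylvester matrix, whose only maximal minor is the resultant of \cite{IR}. Explicitly, $y$ is null iff, whenever $\alpha_{i,a}$ is tangible, $p\ge a$, and $y_p$ is finite,
\begin{equation}\label{eq:null}
c_{i,b}+y_{p-a+b}\ \ge\ c_{i,a}+y_p\qquad\text{for some }b\ne a.
\end{equation}

\begin{remark}\label{rem:basic}\
\begin{enumerate}
\item A common root $x$ gives the null vector $y_p=p\cdot x$ in every degree.
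\item If $y$ is null in degree $N+1$, then each slice $p\mapsto y_{p+\bfe_l}$ that is not identically $-\infty$ is null in degree $N$. So if there is no null vector in degree $N$, there is none in any larger degree.
\item Adjoining a form whose coefficients are all ghost changes neither the common roots nor the null vectors.
\item Suppose there is no common root. Each point of the compact set $\{x:\max_l x_l=0\}$ has a neighborhood on which some $f_i$ is tangible and bounded below. Hence, for large $C$, replacing all zero coefficients by elements of $\nu$-value $-C$ creates no common root. If these elements are ghost, all null vectors remain null. So in proving that there is no null vector, we may assume that all $c_{i,a}$ are finite.
\end{enumerate}
\end{remark}

To extend relative primeness, we use the nonsingular combinations of \cite{GP}.

\begin{definition}
The forms $f_1,\dots,f_k$ are \textbf{relatively prime in degree $N$} if there is a form $\sum_{p\in P_N}\gamma_p\la^{\beta(p)}f_{i(p)}$ of degree $N$, with all $\gamma_p$ tangible, in which the coefficient of each $\la^p$ is tangible and is contributed by the $p$-th summand.
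\end{definition}

The next lemma is known linear algebra; see \cite{AGG,GP,IR2}. We include a proof for completeness.

\begin{lemma}\label{lem:linear}
Let $A$ be the matrix of $\nu$-values of $\Re_N$. The following are equivalent:
\begin{enumerate}
\item $\Re_N$ has no null vector.
\item There is $\phi\in\R^{P_N}$ such that each column $p$ has a tangible entry, in some row $r=r(p)$, with $A_{rp}+\phi_p>A_{rq}+\phi_q$ for all $q\neq p$.
\item $f_1,\dots,f_k$ are relatively prime in degree $N$.
\item Some maximal minor of $\Re_N$ is tangible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Put $T(y)_p=\min_r\max_{q\ne p}(A_{rq}+y_q-A_{rp})$, where $r$ runs over the rows whose entry in column $p$ is tangible, and $\min\emptyset=+\infty$. Then \eqref{eq:null} reads $y\le T(y)$. The map $T'(y)=\max(y-1,\min(y,T(y)))$ on real vectors is monotone and commutes with adding constants. Its iterates $y^j$, starting from $y^0=0$, decrease to a limit $y$ satisfying $y\le T(y)$. By (i), $y\equiv-\infty$, so $y^J\le-1$ for some $J$. For $\phi=\min_{0\le j<J}(y^j+j/J)$ we get $T'(\phi)\le\phi-1/J$, and thus $T(\phi)<\phi$ in every coordinate.

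(ii)$\Rightarrow$(iii). Multiply row $r(p)$ by the tangible scalar $-A_{r(p),p}-\phi_p$. Its entry in column $p$ becomes $-\phi_p$, and its entry in any other column $q$ becomes less than $-\phi_q$. Now add these rows.

(iii)$\Rightarrow$(iv). The summands are multiples of distinct rows. They form a square matrix in which each diagonal entry is tangible and exceeds the other entries of its column.

(iv)$\Rightarrow$(i). Index the rows of the minor so that the identity is the only permutation of maximal weight; the diagonal is then tangible. If $y$ is null, then for each $p$ with $y_p$ finite there is $q\ne p$ with $A_{pq}+y_q\ge A_{pp}+y_p$. Following $p\mapsto q$ leads to a cycle, which gives a second permutation of maximal weight.
\end{proof}

\section{Polynomials in one indeterminate}

In this section $n=1$. We identify an exponent with its $\la_1$-entry, and a point of $\R^2$ with $x_1-x_0$.

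\begin{proposition}\label{prop:one}
If $n=1$ and $f_1,\dots,f_k$ have no common root, then $\Re_N$ has no null vector for $N=D-k+1$.
\end{proposition}

\begin{proof}
We may assume that all $c_{i,a}$ are finite. The \textbf{corners} of $f_i$ are the numbers $\rho_{i,a}=h_i(a-1)-h_i(a)$ for $1\le a\le d_i$; they are nondecreasing in $a$. Put $\rho_{i,0}=-\infty$ and $\rho_{i,d_i+1}=\infty$. For active $a$ we have $U_i(a)=(\rho_{i,a},\rho_{i,a+1})$, and these intervals cover $\R$. Take a minimal subcover $I_0,\dots,I_s$, listed from left to right, and let $\beta_t$ be the right end of $I_t$. Then $\beta_{t-1}\in I_t$ for $t\ge1$, and only $I_0$ comes from an exponent $a=0$.

Delete the first corner $\rho_{i,1}$ of every form except the one providing $I_0$. List the remaining $N$ corners of all the forms as $r_1\le\dots\le r_N$, keeping the corners of each form in their order. If $I_t=U_i(a)$, then none of $\rho_{i,a+1},\dots,\rho_{i,d_i}$ has been deleted. For $t<s$ let $p_t$ be the position in the list of this corner $\rho_{i,a+1}=\beta_t$, and put $p_{-1}=0$, $p_s=N+1$.

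Given $0\le p\le N$, choose $t$ with $p_{t-1}\le p<p_t$, and write $I_t=U_i(a)$. The corners $\rho_{i,a+1},\dots,\rho_{i,d_i}$ lie in positions greater than $p$. Hence $p+d_i-a\le N$, and
\begin{equation}\label{eq:right}
r_{p+j}\le\rho_{i,a+j}\qquad(1\le j\le d_i-a).
\end{equation}
If $a\ge1$, then $t\ge1$. The corner $\beta_{t-1}$ exceeds $\rho_{i,a}$ and lies in position at most $p$. It makes up for the one corner of $f_i$ that may have been deleted, so for $1\le j\le a$, at least $j$ of $r_1,\dots,r_p$ are $\ge\rho_{i,a+1-j}$. Hence $p\ge a$, and
\begin{equation}\label{eq:left}
r_p>\rho_{i,a},\qquad r_{p+1-j}\ge\rho_{i,a+1-j}\quad(1\le j\le a).
\end{equation}
Put $\phi_p=\sum_{j\le p}(r_j-\ep)$ for a small $\ep>0$. Summing \eqref{eq:right} or \eqref{eq:left} gives, for all $b\ne a$,
\[
\phi_{p-a+b}-\phi_p<h_i(a)-h_i(b)\le c_{i,a}-c_{i,b}.
\]
This is condition (ii) of Lemma~\ref{lem:linear}.
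\end{proof}

\section{Polynomials in several indeterminates}\label{sec:several}

Throughout this section we assume that all $c_{i,a}$ are finite, and that $y$ is a null vector in degree $N=D-n-1$. We view points of $\R^{n+1}$ in the $n$-dimensional space $V=\R^{n+1}/\R\bfone$.

For $b\in\Delta_i$ we have $h_i(b)+b\cdot x\le v_i(x)$. Let $R_i(b)\subseteq V$ be the polyhedron on which equality holds. A point of $U_i(a)$ lies in $R_i(b)$ iff $b=a$. Also,
\begin{equation}\label{eq:lower}
x\in R_i(b),\quad b_l=0,\quad t\ge0\qquad\Longrightarrow\qquad x-t\bfe_l\in R_i(b),
\end{equation}
since lowering $x_l$ does not change $b\cdot x$ and does not increase $v_i(x)$.

\begin{definition}
A \textbf{state} is a tuple $B=(b_1,\dots,b_k)\in\prod_i\Delta_i$ for which $p(B)=\sum_i b_i-\bfone$ lies in $P_N$. It is \textbf{optimal} if it maximizes $y_{p(B)}+\sum_ih_i(b_i)$. The index $i$ \textbf{owns} the coordinate $l$ if $b_{m,l}=0$ for all $m\ne i$. We put $X(B)=\bigcap_iR_i(b_i)$.
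\end{definition}

Every $p\in P_N$ arises from a state, so the maximum is finite, and it is attained by compactness. Each coordinate has at most one owner.

\begin{lemma}\label{lem:state}
Let $B$ be an optimal state.
\begin{enumerate}
\item $X(B)$ is a nonempty polytope, which depends only on $p(B)$.
\item If $b_i$ is active and $i$ owns no coordinate, then there is an optimal state differing from $B$ in the $i$-th entry and in no other.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $p=p(B)$ and $q=p+\bfone$. The state $B$ maximizes $\sum h_i(b_i)$ subject to $\sum b_i=q$. By linear programming duality, $X(B)$ is the nonempty set of minimizers of $\sum v_i(x)-q\cdot x$. Up to an additive constant, this function is at least $\sum_lq_l(\max_jx_j-x_l)$. Since all $q_l\ge1$, the set $X(B)$ is bounded in $V$.

(ii) Write $a=b_i$. If $a_l>p_l$ for some $l$, then $a_l\ge q_l$ by integrality, so $i$ owns $l$. Hence $p\ge a$. Replace $b_i$ by the exponent $b$ given by \eqref{eq:null}. Since $h_i(b)\ge c_{i,b}$ and $h_i(a)=c_{i,a}$, the new state is optimal.
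\end{proof}

Given a coordinate $l_0$, we order $V$ lexicographically by the differences $x_l-x_{l_0}$, $l\ne l_0$, and denote this order by $\prec$. Each nonempty polytope has a least point, and a locally least point of a convex set is its least point. Moreover, $x-t\bfe_l\prec x$ for $l\ne l_0$ and $t>0$.

\begin{lemma}\label{lem:case1}
If some entry of some optimal state is not active, then the $f_i$ have a common root in $\R^{n+1}$.
\end{lemma}

\begin{proof}
Let $b_j$ be this entry. Choose $l_0$ with $b_{j,l_0}>0$, and use the corresponding order. Among the optimal states having this $j$-th entry, choose $B$ for which $x=\min X(B)$ is greatest. This is possible because there are only finitely many sets $X(B)$.

Suppose $x$ is not a common root. Then $x\in U_i(a)$ for some $i$ and some active $a$. Thus $b_i=a$, and so $i\ne j$. The convex set $X'=\bigcap_{m\ne i}R_m(b_m)$ coincides with $X(B)$ near $x$, so $x=\min X'$. The index $i$ does not own $l_0$, because $b_{j,l_0}>0$. Nor does it own any $l\ne l_0$, since otherwise $x-\bfe_l\in X'$ by \eqref{eq:lower}.

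Lemma~\ref{lem:state}(ii) now gives an optimal state $B'$ differing from $B$ exactly in the $i$-th entry. We have $X(B')\subseteq X'$, and $x\notin X(B')$ since $x\in U_i(a)$. Hence $\min X(B')\succ x$, contrary to the choice of $B$.
\end{proof}

\begin{lemma}\label{lem:case2}
If all entries of all optimal states are active, then $k\le n+1$.
\end{lemma}

\begin{proof}
Under this hypothesis there are only finitely many optimal states. We claim that $\bigcap_iU_i(b_i)\ne\emptyset$ for each of them. Otherwise, Farkas' lemma gives numbers $\theta_{i,b}\ge0$, for $b\in P_{d_i}\setminus\{b_i\}$, not all zero, such that
\[
u_i=\sum_b\theta_{i,b}(b-b_i)\qquad\text{and}\qquad\gamma_i=\sum_b\theta_{i,b}(c_{i,b}-c_{i,b_i})
\]
satisfy $\sum u_i=0$ and $\sum\gamma_i\ge0$. By concavity of the $h_i$, the state $(b_i+tu_i)_i$ is optimal for all small $t>0$, so every $u_i$ is $0$. Evaluating at a point of $U_i(b_i)$ then shows that $\gamma_i\le0$, with strict inequality if some $\theta_{i,b}>0$. This contradiction proves the claim.

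Let $R_i^\ep(a)$ be the polyhedron on which the term $a$ of $f_i$ exceeds all its other terms by at least $\ep$. These polyhedra satisfy \eqref{eq:lower}, and for fixed $i$ they are pairwise disjoint. Fix $\ep>0$ so small that $X^\ep(B)=\bigcap_iR_i^\ep(b_i)$ is nonempty for every optimal $B$. Using the order with $l_0=0$, choose an optimal $B$ for which $x=\min X^\ep(B)$ is greatest.

Apply Helly's theorem to the sets $R^\ep_i(b_i)$ and the convex set $\{x':x'\prec x\}$. It gives a set $I$ of at most $n$ indices with $x=\min\bigcap_{m\in I}R_m^\ep(b_m)$. Thus, for each $i\notin I$, the point $x$ is the least point of $X_i'=\bigcap_{m\ne i}R_m^\ep(b_m)$. By \eqref{eq:lower}, such an $i$ owns no coordinate $l\ne0$.

If $k\ge n+2$, there are two indices outside $I$, and one of them, say $i$, does not own $0$ either. Lemma~\ref{lem:state}(ii) gives an optimal state $B'$ with $X^\ep(B')\subseteq X_i'\setminus\{x\}$. So $\min X^\ep(B')\succ x$, a contradiction.
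\end{proof}

The last two lemmas combine to give the upper bound.

\begin{proposition}\label{prop:upper}
Suppose $k\ge n+2$ and all $c_{i,a}$ are finite. If $\Re_{D-n-1}$ has a null vector, then $f_1,\dots,f_k$ have a common root in $\R^{n+1}$.\qed
\end{proposition}

\section{The optimal degree}

For $k\ge n+1$, let $N^*=N^*(n;d_1,\dots,d_k)$ be the least $N$ such that $\Re_N$ has no null vector whenever the forms, of the given degrees, have no common root.

\begin{example}\label{ex:monomials}
Let $k=n+1$. The monomials $\la_0^{d_1},\dots,\la_n^{d_{n+1}}$ have no common root. The vector that is finite only at $(d_1-1,\dots,d_{n+1}-1)$ is null in degree $D-n-1$. Hence $N^*\ge D-n$.
\end{example}

For larger $k$ we must make every form contribute. We use $n-1$ binomials to cut out a monomial curve of degree $W$, and we cover this curve by a chain of barely overlapping intervals, one for each remaining form. Each overlap will cost only $1/W$ in the degree.

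\begin{proposition}\label{prop:lower}
Let $k\ge n+2$ and $N=D-n-1-\lceil(k-n-1)/W\rceil$. There are forms of degrees $d_1,\dots,d_k$ without a common root, for which $\Re_N$ has a null vector with all entries finite.
\end{proposition}

\begin{proof}
If $W=1$, then $N=\sum(d_i-1)$. In this case we take any linear forms of index $i\ge n+2$ to be ghost, and ignore them by Remark~\ref{rem:basic}(iii). Rename the remaining degrees of index $i\ge n$ as $e_0,\dots,e_m$, with $e_0=d_n$ and $e_m=d_{n+1}$. Then $m\ge1$, we have $e_sW\ge2$ for $0<s<m$, and $m=1$ only if $W=1$. With $\sigma=\sum_{j<n}(d_j-1)$, the definition of $N$ gives
\begin{equation}\label{eq:budget}
NW\le W\Big(\sigma+\sum_{s=0}^me_s-2\Big)-(m-1).
\end{equation}

\emph{The forms.} Put $w_0=0$ and $w_j=d_1\cdots d_{j-1}$ for $1\le j\le n$, so that $w_1=1$ and $w_n=W$. The \textbf{weight} of an exponent $p$ is $w\cdot p$. The first $n-1$ forms are the tangible binomials
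\[
\la_j^{d_j}+\la_0^{d_j-1}\la_{j+1}\qquad(1\le j<n).
\]
The others, $g_0,\dots,g_m$, have one tangible term each, with coefficient $0$, and the following monomials:
\[
\begin{array}{l|l|l}
 &\text{tangible}&\text{ghost}\\ \hline
g_0&\la_0^{e_0}&\la_n^{e_0}\\
g_s\quad(0<s<m)&\la_0^{e_s-1}\la_1&\la_0^{e_s},\quad\la_n^{e_s}\\
g_m&\la_n^{e_m}&\la_0^{e_m},\quad\text{and }\la_0^{e_m-1}\la_1\text{ if }e_m\ge2.
\end{array}
\]
The \textbf{step} $\delta$ of a ghost term is its weight minus the weight of the tangible term. The positive step of $g_s$ is $R_0=e_0W$ for $s=0$, and $R_s=e_sW-1$ for $0<s<m$. The negative step of $g_s$ is $-1$ for $0<s<m$. The steps of $g_m$ are $-e_mW$ and, if $e_m\ge2$, also $1-e_mW$. For a small $\eta>0$, give the ghost term of $g_s$ with step $\delta$ the $\nu$-value
\[
-\delta\tau-|\delta|\eta,\qquad\text{where }\tau=s+1\text{ if }\delta>0,\quad\text{and }\tau=s\text{ if }\delta<0.
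\]

A common root of the binomials with $x_0=-\infty$ has $x_n$ finite, so it is not a root of $g_m$. Those with $x_0=0$ are the points $tw$, for $-\infty\le t<\infty$. At such a point, $g_0$ is tangible for $t<1+\eta$; the form $g_s$, $0<s<m$, is tangible for $s-\eta<t<s+1+\eta$; and $g_m$ is tangible for $t>m-\eta$. So there is no common root.

\emph{An arithmetic fact.} Put $\kappa_u=R_0+\dots+R_{u-1}$ and $R=R_{m-1}$. We claim that there is an integer $z$ such that
\begin{equation}\label{eq:class}
p'\in P_{N-e_m},\quad w\cdot p'\equiv z\pmod R\qquad\Longrightarrow\qquad w\cdot p'<\kappa_{m-1}.
\end{equation}
The semigroup $\Gamma=\{|p|W-w\cdot p:p\in\N^{n+1}\}$ contains $R$. It does not contain $\omega=(\sigma-2)W+1$. Indeed, suppose $w\cdot p\equiv-1\pmod W$. Replacing $d_j$ copies of $\bfe_j$ by $\bfe_{j+1}$ preserves the weight and does not increase $|p|$. After all such replacements, the congruence forces $p_j=d_j-1$ for $1\le j<n$. Hence $|p|W-w\cdot p\ge\sigma W-(W-1)>\omega$.

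Now take $z=(N-e_m)W-\omega$. By \eqref{eq:budget}, $z\le\kappa_m-1$. If $p'$ is as in \eqref{eq:class} and $w\cdot p'\ge z$, then
\[
\omega=\big((N-e_m)W-w\cdot p'\big)+(w\cdot p'-z)\in\Gamma,
\]
which is false. So $w\cdot p'\le z-R<\kappa_{m-1}$, proving the claim.

\emph{The null vector.} Divide $\N$ into the blocks $J_u=[\kappa_{u-1},\kappa_u)$ for $1\le u<m$, and $J_m=[\kappa_{m-1},\infty)$. The convex function
\[
\psi(j)=j+\sum_{u=1}^{m-1}\max\big(0,\,j-\kappa_u+\tfrac12\big)
\]
has slope $u$ on $J_u$. The steps of $g_m$ generate $\mathbb Z/R\mathbb Z$: either they are consecutive integers, or $e_m=1$ and $W$ is prime to $R$. Let $\ell(j)$ be the least number of such steps leading from $j$ to the class of $z+e_mW$ modulo $R$. Define
\[
\chi(j)=\begin{cases}-j,&j\notin J_m,\\ j-(e_mW+1)\,\ell(j),&j\in J_m,\end{cases}
\qquad\quad y_p=\psi(w\cdot p)+\ep\chi(w\cdot p).
\]
Since $y_p$ depends only on the weight, the binomials satisfy \eqref{eq:null}. Suppose that the tangible monomial of $g_s$ divides $\la^p$, and that $j=w\cdot p\in J_u$. Condition \eqref{eq:null} asks for a step $\delta$ of $g_s$ with
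\begin{equation}\label{eq:step}
(\psi+\ep\chi)(j+\delta)-(\psi+\ep\chi)(j)\ \ge\ \delta\tau+|\delta|\eta.
\end{equation}
Take $\delta>0$ if $s<u$, and $\delta<0$ if $s\ge u$. Then
\[
\psi(j+\delta)-\psi(j)\ge\delta u\ge\delta\tau,
\]
and one of these inequalities is strict unless $j+\delta\in J_u$ and $s\in\{u-1,u\}$. For these two values of $s$, we show that $\delta$ can be chosen so that either $j+\delta\notin J_u$ or $\chi(j+\delta)>\chi(j)$.
\begin{itemize}
\item If $u<m$ and $s=u-1$, then $\delta=R_{u-1}=|J_u|$, so $j+\delta\notin J_u$.
\item If $u<m$ and $s=u$, then $\delta=-1$, and $\chi(j-1)>\chi(j)$.
\item If $u=m$ and $s=m-1$, then $\delta=R$, and $\chi(j+R)>\chi(j)$.
\item If $u=s=m$ and $\ell(j)>0$, take a step that decreases $\ell$. It either leaves $J_m$ or increases $\chi$.
\item If $u=s=m$ and $\ell(j)=0$, take $\delta=-e_mW$. It leaves $J_m$, by \eqref{eq:class} applied to $p'=p-e_m\bfe_n$.
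\end{itemize}
There are finitely many inequalities \eqref{eq:step}, so they all hold if we choose first $\ep>0$ and then $\eta>0$ small enough.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_k\in F[\la_0,\dots,\la_n]$ be forms of degrees $d_1\ge\dots\ge d_k\ge1$, where $k\ge n+1$. Put
\[
N_0=\begin{cases}D-k+1&\text{if }n=1\text{ or }k=n+1,\\ D-n-1&\text{otherwise.}\end{cases}
\]
For every $N\ge N_0$, the following are equivalent:
\begin{enumerate}
\item $f_1,\dots,f_k$ have a common tangible root.
\item $f_1,\dots,f_k$ are not relatively prime in degree $N$.
\item All maximal minors of $\Re_N$ are ghost.
\item $\Re_N$ has a null vector.
\end{enumerate}
The least degree $N^*$ with this property for all such systems satisfies
\[
D-n-\Big\lceil\frac{k-n-1}{W}\Big\rceil\le N^*\le N_0.
\]
In particular, $N^*=N_0$ whenever $n=1$ or $k\le n+1+W$.
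\end{theorem}

\begin{proof}
Conditions (ii)--(iv) are equivalent by Lemma~\ref{lem:linear}, and they follow from (i) by Remark~\ref{rem:basic}(i). For the converse we may assume, by Remark~\ref{rem:basic}(ii) and (iv), that $N=N_0$ and that all $c_{i,a}$ are finite. Proposition~\ref{prop:one} covers $n=1$, and Proposition~\ref{prop:upper} covers $k\ge n+2$. For $k=n+1$, adjoin a linear form with nonzero ghost coefficients, and apply Proposition~\ref{prop:upper} in degree $(D+1)-n-1$. The lower bound comes from Example~\ref{ex:monomials} and Proposition~\ref{prop:lower}.
\end{proof}

The case $n=1$, $k=2$ is the resultant criterion of \cite{IR}. For tropical polynomials with nonzero coefficients, the case $k=n+1$ is in \cite{ABG}, and Proposition~\ref{prop:upper} improves the bound of \cite{ABG} for all larger $k$. The lower bound also has a version without ghosts.

\begin{corollary}\label{cor:tangible}
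Suppose $n\ge4$, $k\ge n+2$, $d_1\ge2$, and $d_{k-1}=d_k=1$. Put $W'=d_1\cdots d_{n-3}$. There are forms of these degrees, with all coefficients in $\tT$ and without a common root, that have a finite null vector in degree $D-n-1-\lceil(k-n-1)/W'\rceil$.
\end{corollary}

\begin{proof}
Take the system of Proposition~\ref{prop:lower} for the degrees $d_1,\dots,d_{k-2}$ and the indeterminates $\la_0,\dots,\la_{n-2}$. Its null vector has the stated degree, and each of its ghost monomials is divisible by $\la_l$ for some $l\in\{0,n-2\}$. Adjoin indeterminates $\la_0',\la_{n-2}'$ and the forms $\la_0+\la_0'$ and $\la_{n-2}+\la_{n-2}'$. Replace each ghost term $\alpha^\nu\la^b$ by the two tangible terms $\alpha\la^b+\alpha\la^b\la_l'/\la_l$.

The substitution $\la_l'\mapsto\la_l$ recovers the old system. Hence there is still no common root, and the null vector pulls back to a finite null vector. Finally, replace the zero coefficients by very small tangible ones. This creates no root, by Remark~\ref{rem:basic}(iv), and the new terms are not dominant in any row.
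\end{proof}

\begin{example}
Let $n\ge4$, $k\ge n+2$, and $D\ge2k$. For the degrees $(D-k+1,1,\dots,1)$ we have $W'\ge k-n-1$. So for tropical polynomials with nonzero coefficients, $D-n-1$ is the best possible bound in terms of $n$, $k$, and $D$. For arbitrary supports and roots with nonzero coordinates, the best such bound lies between $D-n-1$ and the bound $D$ of \cite{ABG}.
\end{example}

\begin{remark}\label{rem:groups}
Fix $N$, the degrees, and which coefficients are tangible, ghost, or zero. The equivalence in Theorem~\ref{thm:main} is then a first-order sentence about the ordered group of $\nu$-values. The theory of nontrivial divisible ordered Abelian groups is complete. So, as in \cite{ABG}, the equivalence holds for any such group, and no connectedness assumption is needed.
\end{remark}

\section{The affine Nullstellensatz}

A root is \textbf{affine} if $x_0\ne-\infty$. The affine roots of a form correspond to the tangible roots of its dehomogenization, with zero coordinates allowed. In this section $k\ge1$ is arbitrary, and we put
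\[
L_s=d_1\cdots d_{\min(s,n)}.
\]
For $x\in\R^{n+1}$, write
\[
\mu(x)=\max_lx_l,\qquad\xi(x)=\mu(x)-x_0\ge0,\qquad o_i(x)=d_i\mu(x)-v_i(x).
\]
As in Brownawell's approach to the classical Nullstellensatz \cite{B}, we begin with an inequality of \L ojasiewicz type. Its exponent depends on the number of forms that vanish at the point.

\begin{lemma}\label{lem:loj}
Suppose there is no common affine root. Then there is a constant $C$ with the following property. For each proper subset $S\subset\{1,\dots,k\}$ and each common root $x\in\R^{n+1}$ of the forms $f_i$, $i\in S$,
\[
o_j(x)<L_{|S|+1}\,\xi(x)+C\qquad\text{for some }j\notin S.
\]
\end{lemma}

\begin{proof}
Fix $S$, and put $L=L_{|S|+1}$. Let $Z_C\subseteq\R^{n+1}$ be the set of common roots of the $f_i$, $i\in S$, at which $o_j\ge L\xi+C$ for all $j\notin S$. Suppose that $Z_C\ne\emptyset$ for every $C$. Since $Z_C$ is a finite union of polyhedra, $\xi$ attains its minimum there, at some point $x=x^C$.

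For $i\in S$ let $E_i$ be the set of exponents of $f_i$ dominant at $x$, and let $\Lambda=\{l:x_l=\mu(x)\}$. Let $E$ be the space of vectors $\zeta$ that vanish on $\Lambda$ and for which $a\mapsto a\cdot\zeta$ is constant on each $E_i$. We claim that $\zeta_0=0$ for all $\zeta\in E$.

Otherwise, take an integral $\zeta'\in E$ with $\zeta_0'\ne0$. For each $i\in S$ with $|E_i|\ge2$, choose a complex form $\sum_{a\in E_i}\gamma_{i,a}z^a$ whose coefficients are nonzero and sum to $0$. These forms, together with the differences $z_l-z_{l'}$ for $l,l'\in\Lambda$, vanish on the orbit $(t^{\zeta_0'}:\dots:t^{\zeta_n'})$ in $\mathbb P^n(\mathbb C)$. Let $Y$ be an irreducible component of their zero set containing this orbit.

We use B\'ezout's inequality in the following standard form: the degree of a component of codimension $c$ is at most the product of the $c$ largest degrees of the equations. (Apply \cite[\S12.3]{F} to $c$ generic triangular combinations of the equations.) Since $c\le n-1$, we get $d_j\deg Y\le L$ for each $j\notin S$.

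Fix $l\in\Lambda$. The function $z_0/z_l$ is nonconstant on $Y$. A generic linear section of $Y$ therefore contains an irreducible curve, of degree at most $\deg Y$, that meets the torus and on which $z_0/z_l$ is nonconstant. Choose a pole of $z_0/z_l$ on its normalization, and let $\zeta_m=-\operatorname{ord}(z_m/z_l)$ at this pole, for $0\le m\le n$. Then
\[
\zeta_0\ge1,\qquad\zeta|_\Lambda=0,\qquad\zeta_m\le\deg Y\quad\text{for all }m.
\]
Moreover, since the complex forms vanish on the curve, $\max_{a\in E_i}a\cdot\zeta$ is attained at least twice whenever $|E_i|\ge2$.

For small $t>0$, the point $x+t\zeta$ is thus still a root of each $f_i$, $i\in S$; note that if $|E_i|=1$, the dominant term is ghost and remains dominant. In passing to $x+t\zeta$, the value of $\mu$ is unchanged, $\xi$ drops by at least $t$, and each $o_j$, $j\notin S$, drops by at most $td_j\deg Y\le tL$. So $x+t\zeta\in Z_C$, contradicting the minimality of $\xi(x)$. This proves the claim.

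By the claim, the linear equations expressing the ties within $\Lambda$ and within the $E_i$ determine $\xi(x)$. There are finitely many such systems of equations, so $\xi(x^C)$ is bounded independently of $C$. Normalize $\mu(x^C)=0$, and take a limit point in $[-\infty,0]^{n+1}$ as $C\to\infty$. It has $x_0$ finite, it is a root of each $f_i$ with $i\in S$, and $v_j=-\infty$ there for each $j\notin S$. So it is a common affine root, contrary to hypothesis.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $N\ge L_1+\dots+L_k$. The forms $f_1,\dots,f_k$ have a common affine root iff $\Re_N$ has a null vector $y$ with $y_{N\bfe_0}$ finite. For $N<L_k$, this equivalence fails for some system of the given degrees.
\end{theorem}

\begin{proof}
An affine root gives such a vector by Remark~\ref{rem:basic}(i). Conversely, suppose that $y$ exists but there is no common affine root. Taking slices, we may assume that $N=L_1+\dots+L_k$. With $C$ as in Lemma~\ref{lem:loj}, define for each $S\subseteq\{1,\dots,k\}$
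\[
H_S=N\mu-\sum_{i\in S}o_i-\sum_{s>|S|}(L_s\xi+C),\qquad H=\max_SH_S.
\]
Expanding,
\[
H_S=\sum_{i\in S}v_i+\Big(\sum_{s\le|S|}L_s-\sum_{i\in S}d_i\Big)\mu+\sum_{s>|S|}(L_sx_0-C),
\]
and the coefficient of $\mu$ is nonnegative. So $H$ is a maximum of affine functions with slopes in $P_N$. For $p\in P_N$ put $h(p)=\inf_x(H(x)-p\cdot x)$. When $h(p)$ is finite, let $X(p)$ be the nonempty polyhedron on which the infimum is attained.

Since $H\ge H_\emptyset=Nx_0-kC$, the maximum of $y_p+h(p)$ is finite. Among the maximizers, choose $p$ with $X(p)$ farthest from the origin in the Euclidean norm. Let $x$ be the point of $X(p)$ nearest to the origin.

As $L_s\xi(x)+C$ is nondecreasing in $s$, the function $S\mapsto H_S(x)$ is supermodular. Its maximizers are therefore closed under intersection; let $S$ be the smallest one. For $j\notin S$, the inequality $H_{S\cup\{j\}}(x)\le H_S(x)$ says that $o_j(x)\ge L_{|S|+1}\xi(x)+C$. By Lemma~\ref{lem:loj}, or by hypothesis if $|S|=k$, the point $x$ is not a root of some $f_i$ with $i\in S$. Say $x\in U_i(a)$, with $a$ active.

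The function $G=\max_{S'\ni i}(H_{S'}-v_i)$ is convex, with nonnegative slopes. We have $G+v_i\le H$, with equality near $x$, because every set that is maximizing at $x$ contains $i$. Near $x$, then, $H(x')=G(x')+c_{i,a}+a\cdot x'$. It follows that $x$ is a local, hence global, minimizer of $G(x')-(p-a)\cdot x'$, with value $h(p)-c_{i,a}$. In particular, $p\ge a$. The convex set $X'$ of all these minimizers coincides with $X(p)$ near $x$, so $x$ is also the point of $X'$ nearest to the origin.

Take $b$ as in \eqref{eq:null}, and put $p'=p-a+b$. For all $x'$,
\[
H(x')-p'\cdot x'\ \ge\ \big(G(x')-(p-a)\cdot x'\big)+\big(v_i(x')-b\cdot x'\big)\ \ge\ h(p)-c_{i,a}+c_{i,b}.
\]
Hence $p'$ also maximizes $y+h$, and both inequalities are equalities on $X(p')$. Thus $X(p')\subseteq X'$, and the term $b$ is dominant on $X(p')$, so that $x\notin X(p')$. This makes $X(p')$ farther from the origin than $X(p)$, a contradiction.

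For the last assertion we use Koll\'ar's example \cite{K}; compare the similar example in \cite{GP}. With $r=\min(k,n)$, take the tangible forms
\[
\la_{j-1}^{d_j}+\la_j\la_r^{d_j-1}\quad(1\le j<r),\qquad\la_{r-1}^{d_r},
\]
together with $k-r$ ghost forms. A common root has $x_{r-1}=\dots=x_0=-\infty$, so it is not affine. Give $\la_j$ the weight $d_1\cdots d_j$ for $0\le j<r$, and the weight $0$ for $j\ge r$. Put $y_p=0$ if $p$ has weight less than $L_k$, and $y_p=-\infty$ otherwise. The two terms of each binomial have the same weight, and $\la_{r-1}^{d_r}$ has weight $L_k$. So for $N<L_k$ the vector $y$ is null, and $y_{N\bfe_0}=0$.
\end{proof}

\begin{example}
Suppose all degrees equal $d\ge2$. For $k\le n$, the optimal affine degree lies between $d^k$ and $\frac d{d-1}\,d^k$. For $k>n$, it lies between $d^n$ and $(k-n+2)d^n$.
\end{example}

\section{B\'ezout's theorem}

We turn to the conjecture in \cite[\S6.2]{IR}, reading the tangible roots as points of $\tT^{(2)}=\R^2$. For tropical hypersurfaces, Ren \cite{R} proved that each connected component of the intersection meets the stable intersection, provided the latter is nonempty. In the plane, a direct argument gives the same conclusion in the presence of ghost coefficients.

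\begin{theorem}\label{thm:bezout}
If $f,g\in F[\la_1,\la_2]$ are nonconstant, then their set of common roots in $\tT^{(2)}$ has at most $\deg(f)\deg(g)$ connected components.
\end{theorem}

\begin{proof}
Let $P,Q$ be the Newton polygons of $f,g$, and let $P_x,Q_x$ be the convex hulls of the exponents dominant at $x$. The root set of $f$ is the union of its corner locus $V(f)=\{x:\dim P_x\ge1\}$ and the closed regions where a ghost term is dominant. We use two standard facts (see \cite{MS}). First, $V(f)$ is connected when $\dim P=2$. Second, the normalized mixed areas are nonnegative integers satisfying
\[
\sum_x\MV(P_x,Q_x)=\MV(P,Q)\le\deg(f)\deg(g).
\]

Suppose $\MV(P,Q)>0$. It suffices to find in each component $K$ a point with $\MV(P_x,Q_x)>0$. The component $K$ is a union of closed cells of the subdivision of $\R^2$ by $V(f)\cup V(g)$. Since $\dim(P+Q)=2$, it contains a vertex $x$, at which $\dim(P_x+Q_x)=2$. If $\MV(P_x,Q_x)=0$, we may assume by symmetry that $\dim P_x=2$ and that $Q_x$ is a point, so $x$ lies inside a ghost region of $g$.

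Now $V(f)$ is connected and meets $V(g)$. Follow a path in $V(f)$ from $x$ to its first point $x'$ on $V(g)$. This path stays in $K$. The polygons $P_{x'}$ and $Q_{x'}$ have positive dimension. They are not parallel segments, since otherwise the two curves would coincide near $x'$, and $x'$ would not be first. Hence $\MV(P_{x'},Q_{x'})>0$.

Suppose $\MV(P,Q)=0$. Then $P$ and $Q$ are parallel segments, or one of them is a point. In the first case, the two root sets are unions of at most $\deg(f)$ and $\deg(g)$ parallel closed strips, possibly degenerate or unbounded, and the bound follows. If $P$ is a point, the root set of $f$ is empty or the whole plane. The root set of $g$ is connected if $\dim Q=2$, and otherwise is a union of at most $\deg(g)$ strips, so the bound holds again.
\end{proof}

\begin{example}
The analogous statement in three indeterminates is false. Take
\[
\la_1\la_2+0,\qquad0+(-1)^\nu\la_1+0^\nu\la_2,\qquad0+(-3)^\nu\la_1+2^\nu\la_2
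\]
in $F[\la_1,\la_2,\la_3]$. The common roots are the points $(t,-t,u)$ with $t\notin(0,1)\cup(2,3)$. They form three components, whereas the product of the degrees is $2$.
\end{example}

\subsection{The remaining degrees}

In the setting of B\'ezout's theorem, $W$ is the largest degree of a curve cut out by $n-1$ of the forms. This suggests that the construction in Proposition~\ref{prop:lower} is always extremal, although we have no proof.

\begin{conjecture}\label{conj}
$N^*=D-n-\lceil(k-n-1)/W\rceil$ for all $k\ge n+1$.
\end{conjecture}

Theorem~\ref{thm:main} proves this for $n=1$ and for $k\le n+1+W$. It also holds for linear forms, since the null vectors of $\Re_1$ are then precisely the common roots. In the remaining cases, our two bounds differ by $\lceil(k-n-1)/W\rceil-1$. The proof of Proposition~\ref{prop:one} deletes a corner from all but one of the forms and keeps all the exponents integral. In higher dimension one would have to save just $1/W$ from each form, and this destroys the integrality on which Lemma~\ref{lem:state} depends.

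\end{document}
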